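\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathrm D}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ha}{\mathscr H}
\newcommand{\cC}{\mathcal C}
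\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{\textbf{Constancy of the index at the critical Sobolev exponent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $W^{2,p}$ function on a domain of $\R^n$ whose Hessian determinant is uniformly positive has a Hessian of constant index if $p\geq\max\{n,\frac43(n-3)\}$, and that this fails for every $p<n$. The optimal exponent is therefore $p=n$ in all dimensions $n\le 12$. For $n\geq 3$ the result was previously known for $p>n(n-1)$. In every dimension, $p=n$ suffices if the Hessian is definite on a set of positive measure.
\end{abstract}

\section{Introduction}

The \emph{index} $\ind(A)$ of a symmetric matrix is the number of its negative eigenvalues. It cannot change along a continuous path of invertible matrices, so a $C^2$ function with non-vanishing Hessian determinant on a domain has a Hessian of constant index. A measurable Hessian can jump, and it is then a delicate question whether the same conclusion survives. Let $\Omega\subset\R^n$ be open and connected, with $n\geq2$, and suppose that for some $\delta>0$
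\begin{equation}\label{eq:MA}
\det\D^2u\geq\delta\ \text{ a.e.\ in }\Omega\qquad\text{or}\qquad \det\D^2u\leq-\delta\ \text{ a.e.\ in }\Omega .
\end{equation}
\v Sver\'ak \cite{Sv92} conjectured that $\ind(\D^2u)$ is constant when $u\in W^{2,\infty}_\loc(\Omega)$. Guerra and Tione \cite{GT} proved this, and showed that $u\in W^{2,p}_\loc(\Omega)$ is enough if $p>n(n-1)$, or if $p=n=2$. They also raised the possibility that $p=n$ is always enough. We confirm this in dimensions up to twelve, and in the remaining dimensions we come within a factor $\frac43$ of it.

\begin{theorem}\label{thm:main}
Let $u\in W^{2,p}_\loc(\Omega)$ satisfy \eqref{eq:MA}, where
\begin{equation}\label{eq:p}
p\geq\max\left\{n,\tfrac43(n-3)\right\}.
\end{equation}
Then $\ind(\D^2u)$ is constant a.e.\ in $\Omega$. In particular, if $n\leq12$ this holds for all solutions in $W^{2,n}_\loc(\Omega)$.
\end{theorem}

For the two extreme values of the index no restriction on the dimension is needed:

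\begin{theorem}\label{thm:convex}
Let $u\in W^{2,n}_\loc(\Omega)$ satisfy \eqref{eq:MA}. If $\ind(\D^2u)=0$ on a set of positive measure, then $\ind(\D^2u)=0$ a.e., and so $u$ is locally convex. Likewise, if $\ind(\D^2u)=n$ on a set of positive measure, then $u$ is locally concave.
\end{theorem}

The exponent $n$ cannot be lowered in either statement:

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\Omega$ be bounded and let $1\le p<n$. There is $u\in W^{2,p}(\Omega)\cap C^1(\overline\Omega)$ such that $\det\D^2u\geq1$ a.e.\ and $\ind(\D^2u)$ takes each even value in $\{0,\dots,n\}$ on a set of positive measure.
\end{theorem}

Thus, for $2\le n\leq12$, constancy of the index holds in $W^{2,p}_\loc$ if and only if $p\geq n$. For $n\geq13$ we do not settle the range $n\leq p<\frac43(n-3)$.

\subsection{Earlier results and related work}

For $u\in W^{2,\infty}_\loc$, Theorem \ref{thm:convex} is due to \v Sver\'ak \cite{Sv91}, and it gave his conjecture for $n\le3$; see \cite{LMP} for an account in the plane. The quasiconvex integrands of \cite{Sv92} yield constancy of the index in $W^{2,n}$ for functions which are affine near $\p\Omega$, as observed in \cite{GT}.

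The closest result to ours is \cite[Corollary 5.4]{GT}. Its proof uses that $\D u$ is open and discrete when $p>n(n-1)$. The branch set of such a map does not disconnect the domain, by the theorem of \v Cernavski\u{\i} and V\"ais\"al\"a \cite{Ce,Va}, and away from the branch set the critical groups of $u$ are locally constant. Guerra and Tione asked whether $\D u$ is still open and discrete for $p=n$ \cite[Question 5.5]{GT}. Zhong \cite{Zh} answered this negatively for $n\geq4$: there are solutions of Pogorelov type which belong to $W^{2,p}_\loc$ for all $p<n(n-1)/2$ and whose gradient is constant on a segment. So, in the range \eqref{eq:p}, one has to deal with gradients which collapse continua.

Our estimates for the fibres of $\D u$ are in the spirit of Hencl and Mal\'y \cite{HM}. The relation between integrability and the homology of fibres was studied, for monotone maps, by Kangasniemi and Onninen \cite{KO}. Theorem \ref{thm:sharp} is proved with Faraco's staircase laminates \cite{Fa}. Their relevance was pointed out in \cite{GT}, for $n=2$ and some $p<2$, and the flexibility of Jacobian constraints for $p<n$ is familiar from \cite{KRW}.

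\subsection{Outline of the proof}

Write $f=\D u$. The fibre $f^{-1}(y)$ is the critical set of $u(x)-\langle y,x\rangle$. For almost every $y$ these critical points are non-degenerate, and by \eqref{eq:MA} their indices all have the same parity. Hence no two of them cancel in Morse homology, and the number of critical points of a given index $k$ is locally constant in $y$. If $f$ is discrete, this fact and the connectedness of $\Omega$ already force the index to be constant. In general, the Leray spectral sequence of $f$ produces one obstruction for each $i\geq1$, coming from the $i$-th cohomology of the fibres. We remove them in three different ways.

For $i=1$ the obstruction vanishes by parity. For $i\geq3$ it vanishes because few fibres have dimension three or more; this is the only place where $p\geq\frac43(n-3)$ is used. The case $i=2$ is the essential one, as the following example shows. On $\R^3\times\R$ let
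\begin{equation}\label{eq:example}
u(x,t)=t^3-3t|x|^2,\qquad \det\D^2u=-6^4\,t^2(t^2+|x|^2).
\end{equation}
The index jumps from $1$ to $3$ across $\{t=0\}$, and this hyperplane, minus the origin, is foliated by $2$-spheres on which $\D u$ is constant. We show that something similar must happen whenever the obstruction with $i=2$ is present: an open piece of the interface between two indices consists of non-trivial fibres. This is impossible under \eqref{eq:MA}, because almost every line avoids such fibres.

The main tool is a morphism from the cohomology of the fibres of $f$ to the cohomology of the sets of pairs of points ordered by the value of $u-\langle y,\cdot\rangle$. It combines two classical ideas: Dold's fixed point transfer \cite{Do}, and the Lusternik--Schnirelmann principle that a critical set carries cohomology when two min-max values related by a cap product coincide, see for instance \cite{Vi}. The device of working near a point of the interface where the local degree is extremal comes from \cite{Ce,Va}.

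\section{A brief review of maps with Jacobian of one sign}\label{sec:maps}

From now until the end of Section \ref{sec:proofs1} we assume that $u\in W^{2,n}_\loc(\Omega)$ and that $f=\D u$ satisfies
\begin{equation}\label{eq:sign}
\det\D f>0\ \text{ a.e.}\qquad\text{or}\qquad\det\D f<0\ \text{ a.e.}
\end{equation}
We write $J=|\det\D f|$. Up to a reflection $f$ has finite distortion, so the following standard facts apply, see \cite[Chapters 2 and 4 and Appendix A]{HK}.

\begin{theorem}\label{thm:FD}
The map $f$ is continuous and a.e.\ differentiable, it sends null sets to null sets, and $\int_EJ\,dx=\int_{\R^n}\#(f^{-1}(y)\cap E)\,dy$ for all measurable $E\subset\Omega$. In particular, preimages of null sets are null.
\end{theorem}

Fix a set $\Omega_0\subset\Omega$ of full measure on which $f$ is differentiable, $\D f$ is symmetric and the inequality in \eqref{eq:sign} holds. We call $y\in\R^n$ a \emph{regular value} if $f^{-1}(y)\subset\Omega_0$, and $x\in\Omega$ a \emph{regular point} if $f(x)$ is a regular value. Almost all values and almost all points are regular. The fibre over a regular value is discrete.

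For $O\Subset\Omega$ open and $y\notin f(\p O)$ let $d(y,O)=|\deg(f,O,y)|$. If $y$ is regular then $d(y,O)=\#(f^{-1}(y)\cap O)$. Consequently $d(y,O)$ is locally constant in $y$, additive over disjoint sets $O$, and positive whenever $y\in f(O)$. Moreover
\begin{equation}\label{eq:volume}
\int_{O\cap f^{-1}(B_\rho(y))}J\,dx=d(y,O)\,|B_\rho|\qquad\text{if }B_\rho(y)\cap f(\p O)=\emptyset .
\end{equation}
We denote by $\cC$ the set of points which are not isolated in their fibre. For $x\notin\cC$, the \emph{local degree} is $\iota(x)=d(f(x),B_t(x))$, with $t$ small.

\begin{lemma}\label{lem:continuum}
If $x\in\cC$, then every closed ball $\overline{B_t(x)}\subset\Omega$ contains a continuum in $f^{-1}(f(x))$ which has more than one point.
\end{lemma}

\begin{proof}
Let $y=f(x)$. If the claim fails, then $\{x\}$ is a component of the compact set $f^{-1}(y)\cap\overline{B_t(x)}$, so there is an open set $O\Subset B_t(x)$ with $x\in O$ and $y\notin f(\p O)$. By additivity and positivity of $d$, the compact set $f^{-1}(y)\cap O$ cannot be split into more than $d(y,O)$ non-empty relatively open pieces. Hence it has finitely many components, and $x$ is isolated in it.
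\end{proof}

\section{A brief review of sheaf cohomology}

Since the fibres of $f$ may be arbitrary compact sets, we use sheaf cohomology, always over $\F=\Z/2$ where $\Z$ denotes the integers. Spaces are locally compact, separable and metrizable, $\dim$ is the topological dimension, and $H^*_c$ is cohomology with compact supports. If $A\subset X$ is locally closed and $\cS$ is a sheaf on $X$, then $\cS_A$ is the restriction of $\cS$ to $A$ extended by zero. We need the following facts \cite{Br,KS}.

\begin{enumerate}[label=(\alph*)]
\item\label{it:cont} \emph{Continuity.} $H_c^*$ commutes with direct sums and filtered direct limits of sheaves. If closed sets $X_l$ decrease to $X$, then $H_c^*(X)=\varinjlim H_c^*(X_l)$.
\item\label{it:base} \emph{Base change.} For $q\colon X\to P$ continuous, the stalk of $R^iq_!\F$ at $y$ is $H^i_c(q^{-1}(y))$.
\item\label{it:ss} \emph{Spectral sequence.} A complex of sheaves $K$ on $P$ which is bounded below, with cohomology sheaves $K^i$, has a spectral sequence $E_2^{s,i}=H_c^s(P;K^i)\Rightarrow H_c^{s+i}(P;K)$, with differentials $d_r\colon E_r^{s,i}\to E_r^{s+r,i-r+1}$. It is natural for morphisms in the derived category.
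\item\label{it:supp} \emph{Supports.} If $\Sigma\subset X$ is closed, a class in $H^n(X,X\setminus\Sigma)$ is the same as a morphism $\F_\Sigma\to\F_X[n]$ in the derived category. The induced map $H_c^i(\Sigma)\to H_c^{i+n}(X)$ is the cup product with this class.
\item\label{it:dim} \emph{Dimension.} $H_c^s(X;\cS)=0$ for every sheaf $\cS$ if $s>\dim X$.
\end{enumerate}

Let $\Ha^s$ denote Hausdorff measure. By Szpilrajn's theorem \cite[Chapter VII]{HW}, if $s\geq0$ is an integer and $\Ha^s(A)=0$, then $\dim A\le s-1$.

\begin{lemma}\label{lem:vanish}
Let $\cS$ be a sheaf on an open set $P\subset\R^n$ whose stalks vanish outside a set $Y$ with $\Ha^s(Y)=0$, where $s\geq0$ is an integer. Then $H^{s}_c(P;\cS)=0$.
\end{lemma}

\begin{proof}
By \ref{it:cont} we may assume that $\cS$ is generated by finitely many local sections. Adding one generator at a time and using the long exact sequence, we reduce to the case of a single section over an open set $W$. Then $\cS=\F_A$, where $A\subset Y$ is closed in $W$, and $H^s_c(A)=0$ by \ref{it:dim}.
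\end{proof}

\section{The size of the fibres}\label{sec:fibres}

In this section we assume \eqref{eq:MA}, so that $J\geq\delta$, and that $u\in W^{2,p}_\loc(\Omega)$ for some $n\le p<\infty$. Both results below rest on the fact that a large fibre costs energy.

\begin{lemma}\label{lem:energy}
Let $O\Subset\Omega$ be open, let $1\le i\le n-1$, and suppose that $O\cap f^{-1}(y)$ contains a compact set $\Sigma$ with $\dim\Sigma\geq i$. Put $A_\rho=O\cap f^{-1}(B_\rho(y))$. There is $c>0$ such that, for all small $\rho$,
\[
\int_{A_\rho}|\D f|^p\,dx\geq c\,\rho^p\,|A_\rho|^{1-\frac p{n-i}}.
\]
\end{lemma}

\begin{proof}
There is a coordinate projection $\pi\colon\R^n\to\R^i$ with $|\pi(\Sigma)|>0$. Otherwise $\Sigma$ would miss the $(n-i)$-skeleton of almost every translate of any cubical grid, and this implies $\dim\Sigma\le i-1$.

By the theorems of Fubini and Chebyshev, for each $\rho$ there is a plane $\Pi=\pi^{-1}(z)$, with $z\in\pi(\Sigma)$, on which $f$ is of class $W^{1,p}$ and
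\[
\Ha^{n-i}(A_\rho\cap\Pi)\le C|A_\rho|,\qquad\int_{A_\rho\cap\Pi}|\D f|^p\,d\Ha^{n-i}\le C\int_{A_\rho}|\D f|^p\,dx,
\]
where $C=3/|\pi(\Sigma)|$. Take the ball in $\Pi$ of measure $2C|A_\rho|$ centred at a point of $\Sigma\cap\Pi$, and let $t$ be its radius. Since $|A_\rho|\to|O\cap f^{-1}(y)|=0$, this ball lies in $O$ for small $\rho$. On it, the function $\min\{|f-y|,\rho\}$ takes both values $0$ and $\rho$. As $p>n-i$, Morrey's inequality gives
\[
\rho^p\le C't^{p-(n-i)}\int_{A_\rho\cap\Pi}|\D f|^p\,d\Ha^{n-i},
\]
and $t^{n-i}$ is a fixed multiple of $|A_\rho|$.
\end{proof}

Suppose that $U\Subset\Omega$ is open and that $f$ restricts to a proper map from $U$ to an open ball $B$. We then set
\begin{equation}\label{eq:Y}
Y_i=\{y\in B:\dim(f^{-1}(y)\cap U)\geq i\}.
\end{equation}
Fibres have empty interior, so $Y_i=\emptyset$ for $i\geq n$.

\begin{proposition}\label{prop:Y}
If $1\le i\le n-1$ and $\max\{0,n-\frac{pi}{n-i}\}\le s<n$, then $\Ha^s(Y_i)=0$.
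\end{proposition}

\begin{proof}
Let $\mu$ be the push-forward under $f$ of the measure $|\D f|^p\,dx$ on $U$. It is finite, and absolutely continuous by Theorem \ref{thm:FD}. Let $y\in Y_i$. By \eqref{eq:volume} we have $|U\cap f^{-1}(B_\rho(y))|\le C\rho^n$ for small $\rho$, so Lemma \ref{lem:energy} gives
\[
\mu(B_\rho(y))\geq c\rho^{\,n-\frac{pi}{n-i}}\geq c\rho^s .
\]
For a measure with integrable density and $0\le s<n$, the set where $\limsup_{\rho\to0}\rho^{-s}\mu(B_\rho(y))>0$ is $\Ha^s$-null \cite[\S2.4.3]{EG}.
\end{proof}

The next result only uses $p=n$. Its proof has to allow for fibres which reach $\p\Omega$, near which the multiplicity of $f$ may be unbounded.

\begin{proposition}\label{prop:lines}
Almost every line parallel to a given coordinate axis is disjoint from $\cC$.
\end{proposition}

\begin{proof}
It suffices to consider the chords $\gamma$, parallel to the given axis, of an open coordinate cube $Q\Subset\Omega$. Take $\eta\in C_c^\infty(\Omega;[0,1])$ with $\eta=1$ on $Q$, and $\varphi\in C^\infty_c(B_3;[0,1])$ with $\varphi=1$ on $B_2$. Put $\varphi_\rho=\rho^{-n}\varphi(\cdot/\rho)$.

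The non-regular values form a null set, so they are contained in open sets $O_j$ with $\int_{\supp\eta\cap f^{-1}(O_j)}|\D f|^n\le2^{-j}$. The weight $\omega=1+\sum_j\mathbf 1_{O_j}$ tends to $+\infty$ at each non-regular value, and $\omega(f)|\D f|^n$ is integrable on $\supp\eta$. Define
\[
G_\rho(y)=1+\int\varphi_\rho(y-f)\,\eta^nJ\,dx,\qquad
E_\rho(y)=\int_{\supp\eta}\varphi_\rho(y-f)\,\omega(f)|\D f|^n\,dx,
\]
and $\Theta_\rho=(E_\rho/G_\rho)^{\frac{n-1}n}$. Constants below do not depend on $\rho$.

\smallskip\noindent\textbf{Step 1.} \emph{We have $|\D\log G_\rho|\le C\Theta_\rho$.}
Since the rows of $\cof\D f$ are divergence free, an integration by parts, H\"older's inequality and the bound $\eta^{n(n-1)}\le\eta^nJ/\delta$ give
\[
|\D G_\rho(y)|=\left|\int\varphi_\rho(y-f)\,\cof\D f\,\D(\eta^n)\,dx\right|
\le C\int\varphi_\rho(y-f)\,\eta^{n-1}|\D f|^{n-1}dx\le CE_\rho^{\frac{n-1}n}G_\rho^{\frac1n}.
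\]

\smallskip\noindent\textbf{Step 2.} \emph{We have $\int_Q\Theta_\rho(f)|\D f|\,dx\le C$.}
Let $\nu$ be the push-forward of $\eta^nJ\,dx$ under $f$. On any ball $B'$ of radius $\rho$ we have $G_\rho\geq\rho^{-n}\nu(B')$. Covering $B_{3\rho}(z)$ by a bounded number of such balls, we find $\int\varphi_\rho(y-z)G_\rho(y)^{-1}d\nu(y)\le C$ for all $z$. By Fubini's theorem,
\[
\int_Q\Theta_\rho(f)^{\frac n{n-1}}dx\le\frac1\delta\int\frac{E_\rho}{G_\rho}\,d\nu\le C\int_{\supp\eta}\omega(f)|\D f|^n\,dx,
\]
and H\"older's inequality gives the claim.

\smallskip\noindent\textbf{Step 3.} \emph{Conclusion.}
For almost every chord $\gamma$, the map $f$ is absolutely continuous on $\gamma$ and $\gamma$ contains a regular point $x_1$. By Step 2 and Fatou's lemma we may also assume that, along a sequence $\rho\to0$ which depends on $\gamma$,
\begin{equation}\label{eq:linebound}
\int_\gamma\Theta_\rho(f)|\D f|\,d\Ha^1\le C .
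\end{equation}
From now on $\rho$ belongs to this sequence. The fibre of $x_1$ is discrete, so there is an open set $O$ with $\supp\eta\subset O\Subset\Omega$ and $f(x_1)\notin f(\p O)$. By \eqref{eq:volume}, $G_\rho(f(x_1))$ is bounded. Step 1 and \eqref{eq:linebound} then show that $G_\rho\le C$ on all of $f(\gamma)$.

Suppose that $x\in\gamma\cap\cC$. Then $y=f(x)$ is not regular, and in particular $y\neq f(x_1)$. The set $A_\rho=Q\cap f^{-1}(B_\rho(y))$ satisfies $|A_\rho|\le\delta^{-1}\rho^nG_\rho(y)\le C\rho^n$. Lemmas \ref{lem:continuum} and \ref{lem:energy}, with $i=1$ and $p=n$, give $\int_{A_\rho}|\D f|^n\geq c\rho^{n-\frac n{n-1}}$. Writing $\omega_\rho=\inf_{B_\rho(y)}\omega$, we deduce that
\[
\Theta_\rho\geq c\,\omega_\rho^{\frac{n-1}n}\rho^{-1}\qquad\text{on }f(\gamma)\cap B_\rho(y).
\]
For small $\rho$ the curve $f|_\gamma$ has length at least $\rho$ inside $B_\rho(y)$. Since $\omega_\rho\to\infty$, this contradicts \eqref{eq:linebound}.
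\end{proof}

\section{Local Morse theory in families}\label{sec:morse}

Here we only assume \eqref{eq:sign}. We fix a point $x_0\notin\cC$. After translating and subtracting an affine function we have $x_0=0$, $u(0)=0$ and $f(0)=0$.

\subsection{An isolating cobordism}

The next lemma is a variant of the construction of Gromoll and Meyer \cite{GM}.

\begin{lemma}\label{lem:cobordism}
There are $a,r>0$, a ball $B$ centred at $0$, a compact smooth $n$-manifold $N\subset\R^n$ with interior $M\supset\overline{B_r}$ and boundary $\p_-N\sqcup\p_+N$, and functions $m_y\in C^1(N)$ depending continuously on $y\in B$, such that:
\begin{enumerate}
\item near $\p N$ the function $m_y$ is smooth and independent of $y$; moreover $m_y=\pm a$ on $\p_\pm N$ and $|m_y|<a$ in $M$;
\item $m_y(x)=u(x)-\langle y,x\rangle$ in $B_r$, and all critical points of $m_y$ in $N$ lie in $B_{r/2}$;
\item the origin is the only critical point of $m_0$.
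\end{enumerate}
In particular, $f$ restricts to a proper map from $U=B_r\cap f^{-1}(B)$ to $B$, and $f^{-1}(y)\cap U$ is the critical set of $m_y$.
\end{lemma}

\begin{proof}
Choose $R$ with $f\neq0$ on $\overline{B_R}\setminus\{0\}\subset\Omega$. Interpolating between $u$ and a mollification of it, and extending, we find $v\in C^1(\R^n)$ which equals $u$ in $B_{R/2}$, is smooth outside $B_{3R/4}$, has no critical points in $\overline{B_R}\setminus\{0\}$ and tends to $+\infty$ at infinity. Subtract from $v$ a small multiple of a smooth function equal to $0$ in $B_{R/2}$ and to $1$ outside $B_{3R/4}$. By Sard's theorem we can arrange in this way that the origin is the only critical point in $\{v=0\}$. It is then the only one in $\{|v|\le2a\}$, for some $a>0$.

Choose $r<R/6$ with $|u|<a/2$ on $\overline{B_{3r}}$. After a further $C^1$-small modification outside $B_{2r}$, we may assume that $v$ is smooth outside $B_{3r}$, that $|v|<a/2$ on $\overline{B_{3r}}$, and that the origin is the only critical point in $N=\{|v|\le a\}$. Finally take $\eta\in C_c^\infty(B_{2r})$ with $\eta=1$ on $B_r$, set $m_y(x)=v(x)-\eta(x)\langle y,x\rangle$, and let $B$ be small.
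\end{proof}

\begin{definition}
A function $m\in C^1(N)$ is \emph{admissible} if $m=m_0$ near $\p N$ and $|m|<a$ in $M$. It is \emph{lacunary} if in addition it is a smooth Morse function and, at each of its critical points, $\det\D^2m$ has the sign prescribed by \eqref{eq:sign}.
\end{definition}

Thus all critical points of a lacunary function have indices of the same parity.

\begin{lemma}\label{lem:approx}
Let $m$ be admissible. Suppose that at each critical point $\D m$ is differentiable, with symmetric derivative whose determinant has the sign prescribed by \eqref{eq:sign}. Then $m$ is a $C^1$-limit of lacunary functions $m'$ such that all the functions $(1-s)m+sm'$, $s\in[0,1]$, have the same critical points as $m$, with the same values and Hessians.
\end{lemma}

\begin{proof}
There are finitely many critical points. Let $x_j$ be one of them and let $P_j$ be the second order Taylor polynomial of $m$ there. Add to $m$ the function $\zeta((x-x_j)/t)(P_j-m)(x)$, where $\zeta$ is a cutoff equal to $1$ near the origin and $t$ is small. Its gradient is $o(|x-x_j|)$ as $t\to0$, while $|\D m(x)|\geq c|x-x_j|$ near $x_j$. So neither this term nor any fraction of it creates critical points. The resulting function is smooth near its critical points and near $\p N$. Elsewhere its gradient is bounded away from zero, and we mollify.
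\end{proof}

The lemma applies to $m_y$ for regular $y$. By density, every $m_y$ is a uniform limit of lacunary functions.

\subsection{Ordered pairs of points}

Let $T=(N\setminus\p_-N)\times(N\setminus\p_+N)$ and $V^j=H^j_c(T)$. By the K\"unneth formula,
\[
V^n=\bigoplus_k H^k(N,\p_-N)\otimes H^{n-k}(N,\p_+N).
\]
We let $\Tr_k\colon V^n\to\F$ be the projection onto the $k$-th summand, followed by the Poincar\'e--Lefschetz pairing. For $m$ admissible and $\e\geq0$, consider the closed subsets of $T$
\[
X^\e_m=\{(x,x')\in T:m(x)\le m(x')+\e\},\qquad X_m=X^0_m\subset M\times M .
\]

\begin{lemma}\label{lem:pairs}
Let $m$ be admissible and a uniform limit of lacunary functions $m_l$. Then:
\begin{enumerate}
\item\label{it:onto} the restriction $V^j\to H^j_c(X_m)$ is onto, and $H_c^j(X_m)=0$ if $j-n$ is odd;
\item\label{it:trace} $\Tr_k$ factors through $H_c^n(X_m)$;
\item\label{it:iso} if the critical values of $m_l$ lie in an interval whose length tends to zero, then the restriction $V^j\to H_c^j(X_m)$ is an isomorphism.
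\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $m$ is lacunary, with critical points $x_j$, values $c_j$ and indices $k_j$. Let $D_j^-$ and $D_j^+$ be the descending and ascending manifolds of $x_j$ for a Morse--Smale gradient-like flow. By parity the Morse complex has zero differential. So the $D_j^-$ form a basis of $H_*(N,\p_-N)$ and the $D_j^+$ form the dual basis of $H_*(N,\p_+N)$, see \cite{Mi}. Hence $\Tr_k$ is the evaluation on the cycle
\begin{equation}\label{eq:cycle}
\sum_{j:\,k_j=k}D_j^-\times D_j^+,
\end{equation}
which is supported in $X_m$.

The function $\Psi(x,x')=m(x)-m(x')$ is Morse on $N\times N$. Its critical points $(x_j,x_{j'})$ have index $k_j+n-k_{j'}\equiv n\pmod 2$. Its descending flow leaves $N\times N$ exactly through the set $(N\times N)\setminus T$, on which $\Psi\le0$. Let $\e>0$ be a regular value of $\Psi$. Up to homotopy, $\{\Psi\le\e\}$ is obtained from this exit set by attaching one cell for each critical point below $\e$, and $N\times N$ is obtained by attaching the remaining ones. All cells have dimension congruent to $n$. Therefore \ref{it:onto} and \ref{it:trace} hold for $X_m^\e$, and the restriction is an isomorphism if $\e>\max_{j,j'}(c_j-c_{j'})$.

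In general, choose regular values $\e_l\to0$ as above for $m_l$, with $\e_l>4\|m_l-m\|_\infty$. In case \ref{it:iso} we also take $\e_l$ larger than the length of the interval. Passing to a subsequence, we have $\e_{l+1}\le\e_l/4$. The sets $X^{\e_l}_{m_l}$ then decrease to $X_m$, and all the claims pass to the direct limit by \ref{it:cont}.
\end{proof}

\subsection{The trace morphism}

Let $P$ be either $B$ or $[0,1]$. Let $(m_y)_{y\in P}$ be a $C^1$-continuous family of admissible functions, each a uniform limit of lacunary functions. Put
\[
X=\{(x,x',y):(x,x')\in X_{m_y}\}\subset T\times P,\qquad\Sigma=\{(x,x,y):\D m_y(x)=0\}\subset X .
\]
Let $q\colon X\to P$ be the projection, which is proper on $\Sigma$, and define the sheaves
\[
\cR^i=R^i(q|_\Sigma)_*\F,\qquad\cE^i=R^{n+i}q_!\F .
\]
For the family of Lemma \ref{lem:cobordism} we identify $q|_\Sigma$ with $f\colon U\to B$. By \ref{it:base} and Lemma \ref{lem:pairs}:
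\begin{equation}\label{eq:E}
\cE^i\text{ is a quotient of the constant sheaf with stalk }V^{n+i},\qquad\cE^i=0\text{ for odd }i,
\end{equation}
and $\Tr_k$ descends to a morphism $\cE^0\to\F_P$.

Using a partition of unity, choose a continuous function $\tau$ with values in $(0,1]$, defined on $\{(x,y)\in M\times P:\D m_y(x)\ne0\}$, such that
\[
x-t\D m_y(x)\in M\quad\text{and}\quad m_y(x-t\D m_y(x))<m_y(x)\qquad\text{for }0<t\le\tau(x,y).
\]
The product $\tau\,\D m_y$ extends continuously by zero to the critical points. Consider
\[
F\colon X\to\R^n,\qquad F(x,x',y)=x'-x+\tau(x,y)\D m_y(x).
\]
Since $m_y(x)\le m_y(x')$ on $X$, the zero set of $F$ is exactly $\Sigma$. Pulling back the generator of $H^n(\R^n,\R^n\setminus\{0\})$ gives a class in $H^n(X,X\setminus\Sigma)$. It does not depend on $\tau$, because the possible choices form a convex set. By \ref{it:supp} it defines a morphism $\F_\Sigma\to\F_X[n]$, and applying $Rq_!$ we obtain
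\begin{equation}\label{eq:theta}
\theta\colon R(q|_\Sigma)_*\F\longrightarrow Rq_!\F[n].
\end{equation}
We write $\theta^i\colon\cR^i\to\cE^i$ for the induced morphisms of sheaves. On the stalks at $y$, they are given by the same construction applied to the single function $m_y$.

\begin{proposition}\label{prop:trace}
Consider the family of Lemma \ref{lem:cobordism} and a regular value $y\in B$. For every $\alpha\in\cR^0_y$, that is, for every function $\alpha\colon f^{-1}(y)\cap U\to\F$, we have
\[
\Tr_k\theta^0(\alpha)=\sum_{x\in f^{-1}(y)\cap U,\ \ind\D^2u(x)=k}\alpha(x).
\]
\end{proposition}

\begin{proof}
Take $m'$ as in Lemma \ref{lem:approx}, for $m=m_y$. That lemma also applies to each function $(1-s)m_y+sm'$, so we can perform the above construction for this family over $P=[0,1]$. The sheaf $\cR^0$ is then constant, and so is the morphism $\Tr_k\theta^0\colon\cR^0\to\F_P$. It therefore suffices to prove the formula for the lacunary function $m'$.

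In this case $\Tr_k\theta^0(\alpha)$ is the sum modulo $2$ of the local degrees of $F$ at its zeros on the cycle \eqref{eq:cycle}, weighted by $\alpha$. The closures of $D_j^-$ and $D_j^+$ meet only at $x_j$, so the only zero of $F$ on the closure of $D_j^-\times D_j^+$ is $(x_j,x_j)$. The homotopy $x'-x+t\tau\,\D m'(x)$, $t\in[0,1]$, has no other zero there either. Hence the local degree is that of $(x,x')\mapsto x'-x$, which is $\pm1$ because $D_j^-$ and $D_j^+$ are transversal at $x_j$.
\end{proof}

\section{Proofs of the main results}

\subsection{Rigidity}\label{sec:proofs1}

Theorem \ref{thm:main} will follow from a criterion which involves only the fibres of $f$.

\begin{theorem}\label{thm:criterion}
Let $u\in W^{2,n}_\loc(\Omega)$ be such that $f=\D u$ satisfies \eqref{eq:sign}. Assume that:
\begin{enumerate}[label={\normalfont(H\arabic*)}]
\item\label{H1} almost every line parallel to a coordinate axis is disjoint from $\cC$;
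\item\label{H2} whenever $U\Subset\Omega$ is open and $f$ maps $U$ properly to a ball, the sets \eqref{eq:Y} satisfy $\Ha^{n-i}(Y_i)=0$ for $i=1,2$, and $\Ha^{n-i-1}(Y_i)=0$ for $3\le i\le n-1$.
\end{enumerate}
Then $\ind(\D^2u)$ is constant a.e.\ in $\Omega$.
\end{theorem}

\begin{remark}
Both hypotheses are trivial if $f$ is discrete. So the criterion also contains the theorem of Guerra and Tione on gradient maps with distortion in $L^q_\loc$, $q>n-1$ \cite[Theorem 5.3]{GT}. The function \eqref{eq:example} satisfies \ref{H2}, which shows that \ref{H1} cannot be dropped.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Fix $k$ and let $\chi\colon\Omega_0\to\F$ be the characteristic function of the set $\{\ind(\D^2u)=k\}$. Let $Z$ be the closed set of points of $\Omega$ having no neighbourhood on which $\chi$ is a.e.\ constant. On $\Omega\setminus Z$ the function $\chi$ agrees a.e.\ with a locally constant function $\bar\chi$. Removing a null set from $\Omega_0$, we may assume that $\chi=\bar\chi$ on $\Omega_0\setminus Z$. As $\Omega$ is connected, it is enough to prove that $Z$ is empty. We suppose that it is not.

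\smallskip\noindent\textbf{Step 1.} \emph{The set $Z^*=Z\setminus\cC$ is dense in $Z$.}
Let $Q\subset\Omega$ be an open coordinate cube meeting $Z$. Then $\chi$ is not a.e.\ constant in $Q$. Hence, for some coordinate direction, the chords of $Q$ on which $\chi$ is not a.e.\ constant form a family of positive measure. Almost all of them meet $Z$, and by \ref{H1} almost all of them miss $\cC$.

\smallskip
We now choose $x_0\in Z^*$ with minimal local degree $\iota(x_0)$, and we apply Section \ref{sec:morse} at this point. In the rest of the proof $f$ denotes the proper map $f\colon U\to B$. The set $S=f(Z\cap U)$ is closed in $B$, and $S^*=f(Z^*\cap U)$ is dense in $S$.

\smallskip\noindent\textbf{Step 2.} \emph{The morphism $\theta^2\colon\cR^2\to\cE^2$ vanishes on the stalks at all points of $S$.}
Let $x\in Z^*\cap U$ and $y=f(x)$. Since $d(y,B_r)=\iota(x_0)\le\iota(x)$, additivity and positivity of $d$ show that $f^{-1}(y)=\{x\}$. In particular
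\begin{equation}\label{eq:R2}
\cR^2_y=0\qquad\text{for }y\in S^*.
\end{equation}
Moreover, if regular values $y_l$ converge to $y$, then all critical points of $m_{y_l}$ converge to $x$. By Lemma \ref{lem:approx}, the function $m_y$ satisfies the hypothesis of Lemma \ref{lem:pairs}\ref{it:iso}. Hence
\begin{equation}\label{eq:full}
V^{n+2}\to\cE^2_y\text{ is an isomorphism for }y\in S^*.
\end{equation}
Now let $y\in S$ and let $\alpha$ be a section of $\cR^2$ near $y$. By \eqref{eq:E}, in a smaller neighbourhood of $y$ the section $\theta^2\alpha$ is the image of a constant $\beta\in V^{n+2}$. This neighbourhood contains a point of $S^*$, and at that point \eqref{eq:R2} and \eqref{eq:full} give $\beta=0$.

\smallskip\noindent\textbf{Step 3.} \emph{Two linear maps on $H^n_c(B;\cR^0)$.}
Let
\[
e\colon H_c^n(B;\cR^0)\to H^n_c(U),\qquad\lambda\colon H_c^n(B;\cR^0)\to H_c^n(B)=\F
\]
be, respectively, the natural map and the map induced by $\Tr_k\theta^0$. The space $H_c^n(U)$ has one generator for each component of $U$. We write $\langle x\rangle$ for the generator of the component containing $x$.

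Let $W\subset B$ be an open ball and let $O$ be open and closed in $f^{-1}(W)$. The section $\mathbf 1_O$ defines a morphism $\F_W\to\cR^0$. We denote by $[W,O]\in H_c^n(B;\cR^0)$ the image of the generator of $H^n_c(W)$. For any regular $y\in W$ we have
\begin{equation}\label{eq:formulas}
e[W,O]=\sum_{x\in O\cap f^{-1}(y)}\langle x\rangle,\qquad\lambda[W,O]=\sum_{x\in O\cap f^{-1}(y)}\chi(x).
\end{equation}
The first identity holds because $e[W,O]$ is the pull-back of the generator under the proper map $f|_O$, whose local degree at regular points is $\pm1$. The second one is Proposition \ref{prop:trace}.

Put $B'=B\setminus S$ and $U'=f^{-1}(B')$, and let $e'\colon H^n_c(B';\cR^0)\to H_c^n(U')$ be the natural map. We claim that
\begin{equation}\label{eq:offS}
\lambda\text{ vanishes on the image of }\ker e'\text{ in }H_c^n(B;\cR^0).
\end{equation}
Indeed, $\cR^0_{B'}$ is a quotient of a direct sum of sheaves $\F_W$, with $W\subset B'$. So by \ref{it:cont} and \ref{it:dim} the classes $[W,O]$ with $W\subset B'$ generate $H_c^n(B';\cR^0)$. Since $U'$ is disjoint from $Z$, the function $\bar\chi$ is constant on each component of $U'$ and defines a functional on $H_c^n(U')$. By \eqref{eq:formulas}, on the generators $\lambda$ equals the composition of $e'$ with this functional.

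\smallskip\noindent\textbf{Step 4.} \emph{The functional $\lambda$ vanishes on $\ker e$.}
Consider the spectral sequences \ref{it:ss} of the two complexes in \eqref{eq:theta}:
\[
E_2^{s,i}=H_c^s(B;\cR^i)\Rightarrow H_c^{s+i}(U),\qquad\widetilde E_2^{s,i}=H_c^s(B;\cE^i).
\]
The morphism $\theta$ maps the first to the second. By \eqref{eq:E} the odd rows of $\widetilde E_2$ vanish, so $\widetilde d_2=0$ and $\widetilde E_3=\widetilde E_2$. We have $\lambda=\widetilde\lambda\theta$, where $\widetilde\lambda\colon\widetilde E_2^{n,0}\to\F$ is induced by $\Tr_k$.

The map $e$ is the edge homomorphism $E_2^{n,0}\to E_\infty^{n,0}\subset H^n_c(U)$. Its kernel is thus built from the images of the differentials
\[
d_{i+1}\colon E_{i+1}^{n-1-i,\,i}\to E_{i+1}^{n,0},\qquad i\geq1 .
\]
By \ref{it:base} and \ref{it:dim} the stalks of $\cR^i$ vanish outside $Y_i$. We consider three cases.

\emph{The case $i\geq3$.} Here $E_2^{n-1-i,i}=0$, by \ref{H2} and Lemma \ref{lem:vanish}.

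\emph{The case $i=1$.} We have $\lambda d_2=\widetilde\lambda\,\widetilde d_2\,\theta=0$. So $\lambda$ descends to $E_3^{n,0}$, where it is still equal to $\widetilde\lambda\theta$.

\emph{The case $i=2$.} We may assume $n\geq3$. By \ref{H2} and Lemma \ref{lem:vanish} we have $E_2^{n-1,1}=0$, so each $\zeta\in E_2^{n-3,2}$ defines a class in $E_3^{n-3,2}$. The same is true in the spectral sequence of $f\colon U'\to B'$. We must show that $\lambda d_3\zeta=0$.

Let $\mathcal I\subset\cE^2$ be the image of $\theta^2$. By Step 2 its stalks vanish on $S$, so the morphism $\cR^2_{B'}\to\mathcal I$ is onto. Its kernel is a subsheaf of $\cR^2$, and therefore has $H_c^{n-2}=0$, by \ref{H2} and Lemma \ref{lem:vanish}. It follows that $H_c^{n-3}(B';\cR^2)\to H_c^{n-3}(B;\mathcal I)$ is onto. We can thus write
\[
\zeta=\zeta'+\zeta'',\qquad\zeta'\text{ in the image of }H_c^{n-3}(B';\cR^2),\qquad\theta\zeta''=0 .
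\]
For the second term, $\lambda d_3\zeta''=\widetilde\lambda\,\widetilde d_3\,\theta\zeta''=0$. For the first, naturality with respect to $B'\subset B$ shows that $d_3\zeta'$ is represented by the image of an element of $\ker e'$. So $\lambda d_3\zeta'=0$ by \eqref{eq:offS}.

\smallskip\noindent\textbf{Step 5.} \emph{Conclusion.}
Since $x_0\in Z$, the component of $U$ containing $x_0$ contains regular points $x_1,x_2$ with $\chi(x_1)\ne\chi(x_2)$. Their fibres are finite and $f$ is proper. Hence there are balls $W_j\ni f(x_j)$ and sets $O_j$, open and closed in $f^{-1}(W_j)$, such that $O_j\cap f^{-1}(f(x_j))=\{x_j\}$. By \eqref{eq:formulas}, the class $[W_1,O_1]+[W_2,O_2]$ lies in $\ker e$, and $\lambda$ takes the value $1$ on it. This contradicts Step 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $p<\infty$. Hypothesis \ref{H1} is Proposition \ref{prop:lines}. By Proposition \ref{prop:Y}, we have $\Ha^{n-i}(Y_i)=0$ for $1\le i\le n-1$, because $p\geq n-i$. The same proposition gives $\Ha^{n-i-1}(Y_i)=0$ as soon as
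\[
p\geq(n-i)\left(1+\tfrac1i\right).
\]
The right-hand side decreases with $i$ and equals $\frac43(n-3)$ for $i=3$. So \ref{H2} holds, and Theorem \ref{thm:criterion} applies. Finally, $\frac43(n-3)\le n$ exactly when $n\le12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Replacing $u$ by $-u$ if necessary, we need only treat the index $k=0$. Define $Z$ as in the proof of Theorem \ref{thm:criterion}, and suppose that $Z\neq\emptyset$. By Proposition \ref{prop:lines} and Step 1 of that proof there is $x_0\in Z\setminus\cC$, and we apply Lemma \ref{lem:cobordism} at this point. The set $U$ contains regular points of index $0$ and regular points of some index $j>0$. By Lemma \ref{lem:approx}, each of these indices occurs at a critical point of a lacunary function. Hence $H_0(N,\p_-N)\neq0$ and $H_j(N,\p_-N)\neq0$.

The first condition means that some component $N_0$ of $N$ does not meet $\p_-N$. The minimum of $m_0$ over $N_0$ is attained at a critical point, hence only at the origin. As $m_0$ has no other critical points, a pseudo-gradient flow deforms $N\setminus N_0$ into $\p_-N$, and deforms $N_0$ into a small ball around the origin. Thus $H_j(N,\p_-N)=0$ for all $j>0$, a contradiction. So $Z=\emptyset$ and $\D^2u$ is positive definite a.e., which implies that $u$ is locally convex.
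\end{proof}

\subsection{Flexibility below the critical exponent}

Recall that a laminate of finite order in $\Sym(n)$ is obtained from a Dirac mass by splitting atoms, finitely many times, along symmetric rank-one segments.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $\xi\in\Sym(n)$, with operator norm $|\xi|$, let $g(\xi)=1+|\xi|^p$ and $b(\xi)=g(\xi)\mathbf 1_{\{\det\xi\le1\}}$. The function $b$ is upper semicontinuous. Constants depend only on $n$ and $p$.

\smallskip\noindent\textbf{Step 1.} \emph{Every $A\in\Sym(n)$ is the barycentre of a laminate of finite order $\nu$ with $\int b\,d\nu\le\frac14g(A)$ and $\int|\xi-A|^p\,d\nu\le Cg(A)$.}
We work in an orthonormal basis in which $A$ is diagonal, and we put $t=|A|+2$. First split each diagonal entry, in turn, into the values $\pm t$. Atoms with positive determinant are left alone. For each of the others, go through the diagonal entries cyclically, and split the current entry $s$ into
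\[
2s\ \text{ with weight }\ \frac12\Big(1+\frac1{2|s|+1}\Big),\qquad-\frac s{|s|}\ \text{ with the remaining weight.}
\]
The second matrix has determinant at least $t^{n-1}\geq2$ and is left alone, while we continue with the first. After $l$ full cycles, the atoms still to be split have norm $2^lt$ and total mass at most $C2^{-nl}$. The atoms left alone during the next cycle have norm at most $2^{l+1}t$. Since $p<n$, the $p$-th moments are bounded by $Ct^p$ uniformly in $l$, and $\int b\,d\nu\le C2^{(p-n)l}t^p$. We stop at a sufficiently large $l$.

\smallskip\noindent\textbf{Step 2.} \emph{Realization.}
Let $Q$ be the unit cube centred at the origin. There are functions $\phi_j\in C_c^\infty(Q)$, with uniformly bounded Hessians, such that the distribution of $A+\D^2\phi_j$ converges weakly to $\nu$. This is the standard lamination construction, cf.\ \cite{MS}: a splitting in the direction $v\otimes v$ is realized by a cutoff times $j^{-2}h(j\langle x,v\rangle)$ with $h$ periodic, and later splittings are performed on small cubes. By upper semicontinuity of $b$, we obtain $\phi_A\in C_c^\infty(Q)$ and $\e_A>0$ such that
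\[
\int_Q|\D^2\phi_A|^p\,dx\le Cg(A),\qquad\int_Qb(A'+\D^2\phi_A)\,dx\le\tfrac13g(A),
\]
for every measurable $A'\colon Q\to\Sym(n)$ with $\|A'-A\|_\infty\le\e_A$.

\smallskip\noindent\textbf{Step 3.} \emph{Iteration.}
Choose $u_0\in C^\infty(\R^n)$ such that, for each even $k\le n$, the Hessian $\D^2u_0$ equals a diagonal matrix of index $k$ with entries $\pm1$ on some ball in $\Omega$. Given a smooth function $u_j$, set
\[
\Omega^j=\{x\in\Omega:\det\D^2u_j(x)<1\},\qquad I_j=\int_{\Omega^j}g(\D^2u_j)\,dx .
\]
By Vitali's theorem there are finitely many disjoint closed cubes $Q_l=x_l+r_l\overline Q\subset\Omega^j$, with $r_l\le1$, whose complement in $\Omega^j$ contributes at most $I_j/10$ to $I_j$. Writing $A_l=\D^2u_j(x_l)$, we can take them so small that $r_l\|\phi_{A_l}\|_{C^1}\le2^{-j}$ and that, on $Q_l$,
\[
|\D^2u_j-A_l|\le\e_{A_l},\qquad g(A_l)\le\tfrac65g(\D^2u_j).
\]
Let $u_{j+1}(x)=u_j(x)+\sum_lr_l^2\phi_{A_l}((x-x_l)/r_l)$. Then $\Omega^{j+1}\subset\Omega^j$, and Step 2 gives
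\[
I_{j+1}\le\left(\tfrac13\cdot\tfrac65+\tfrac1{10}\right)I_j=\tfrac12I_j,\qquad\|\D^2(u_{j+1}-u_j)\|_{L^p}^p\le CI_j .
\]
So $u_j$ converges in $C^1(\overline\Omega)$ and in $W^{2,p}(\Omega)$ to a function $u$, and $\D^2u=\D^2u_j$ a.e.\ in $\Omega\setminus\Omega^j$. Since $|\Omega^j|\le I_j\to0$, we have $\det\D^2u\geq1$ a.e. The Hessian is unchanged on the balls chosen at the start, so every even index occurs.
\end{proof}

For $u\in W^{2,n}_\loc(\Omega)$ satisfying \eqref{eq:MA}, the only part of the proof of Theorem \ref{thm:main} which we cannot carry out is the vanishing of the obstructions with $i\geq3$ and $i(i+1)<n$. The first of these appears when $n=13$, and would come from fibres with non-trivial third cohomology over a set of dimension $n-4$. We do not know whether such fibres can allow the index to change.

\begin{question}
Let $n\geq13$ and let $u\in W^{2,n}_\loc(\Omega)$ satisfy \eqref{eq:MA}. Is $\ind(\D^2u)$ constant almost everywhere?
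\end{question}

\providecommand{\Z}{\mathbb Z}
\end{document}
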